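\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\fqn}{\mathbb F_{q^n}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GamL}{\mathrm{\Gamma L}}
\newcommand{\PGamL}{\mathrm{P\Gamma L}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\bg}{\mathbf g}
\newcommand{\bv}{\mathbf v}

\begin{document}
\title[Automorphism groups of maximum scattered linear sets]{The automorphism groups and the number of maximum scattered linear sets}
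\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which groups occur as groups of projectivities of maximum scattered linear sets of $\PG(r-1,q^n)$ with $r\ge4$. For every $q$ and every $n\ge5$ they are exactly the groups $A^*/\fq^*$, where $A$ is a finite-dimensional $\fq$-algebra, and each of them also occurs as a full collineation group. The classification of these linear sets contains the classification of pairs of matrices up to simultaneous similarity, although the equivalence of two given sets can be decided in polynomial time. For every fixed $r\ge 4$ the number of inequivalent sets is $q^{\Theta(n^2)}$, and for fixed $q$ and $n$ it is $q^{n(n-4)r^2/4+O(r)}$; here $rn$ is even. The results are proved for maximum $h$-scattered linear sets. They imply that every finite-dimensional $\fq$-algebra is the right idealiser of an $\fqn$-linear MRD code.
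\end{abstract}
\maketitle

\section{Introduction}

Three questions are asked of most classes of finite geometric objects: which symmetry groups their members have, when two members are equivalent, and how many members there are. For maximum scattered linear sets these questions have mostly been studied one family at a time. Here they are studied for the whole class.

Let $q$ be a power of a prime $p$ and let $V$ be an $r$-dimensional vector space over $\fqn$. An $\fq$-subspace $U$ of $V$ of dimension $d$ gives the \emph{linear set}
\[
L_U=\{\langle u\rangle_{\fqn}: u\in U,\ u\neq0\}\subseteq\PG(r-1,q^n)
\]
of \emph{rank} $d$. Linear sets in the same orbit of $\PGamL(r,q^n)$ are \emph{equivalent}, and the stabiliser of $L_U$ in this group is denoted by $\Aut(L_U)$.

For $1\le h<r$, both $U$ and $L_U$ are called \emph{$h$-scattered} if $U$ spans $V$ over $\fqn$ and meets every $h$-dimensional $\fqn$-subspace in $\fq$-dimension at most $h$. For $h=1$ these are the \emph{scattered} linear sets of Blokhuis and Lavrauw \cite{BL}; the general notion is due to Csajb\'ok, Marino, Polverino and Zullo \cite{CMPZ}. We always assume $n\ge h+2$. Then
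\[
d\le \frac{rn}{h+1}
\]
by \cite{BL,CMPZ}, and we say \emph{maximum} $h$-scattered when equality holds. Maximum $h$-scattered subspaces correspond to $\fqn$-linear maximum rank distance (MRD) codes of length $d$ and minimum distance $n-h$; see \cite{ZZ,GN}. For $h=1$ they exist whenever $rn$ is even \cite{BL,BGMP,CMPZ17}.

A good deal is known on the projective line. Tang, Zhou and Zullo \cite{TZZ} answered all three questions for the Lunardon--Polverino linear sets. Longobardi and Zanella \cite{LZ} described the linear stabiliser of a maximum scattered subspace of $\fqn^2$, and Pepe \cite{Pepe} characterised the subspaces defining the same linear set of rank $n$. Longobardi and Pepe \cite{LPe} completed the classification in $\PG(1,q^5)$.

In higher dimensions, besides direct sums, there are the explicit families of \cite{BMNV,BGM,Gia} and the probabilistic examples of Giannoni and Neri \cite{GN}, which need $r$ to be large in terms of $n$. For fixed $r$ each of the explicit families depends on boundedly many field elements and exponents, and so it has $q^{O(n)}$ members. Giannoni \cite[Theorem 5.6]{Gia} computed, for some of his examples, the algebra
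\[
\cE(U)=\{g\in\End_{\fqn}(V): g(U)\subseteq U\},
\]
and found it to be a field.

Our first main result is that, for every $q$ and every $n\ge\max\{5,h+3\}$, \emph{every} finite-dimensional $\fq$-algebra is of the form $\cE(U)$. This determines the possible groups of projectivities of maximum $h$-scattered linear sets with $r\ge4$ (Theorem \ref{th:groups}), and the bound on $n$ is sharp. The proof embeds simultaneous similarity of matrices into the equivalence of these linear sets (Theorem \ref{th:wild}). Their classification is therefore wild, already for $q=2$ and $n=5$. On the other hand, two given sets can be tested for equivalence in polynomial time (Theorem \ref{th:equiv}).

Our second main result concerns the number $\Lambda_h(r,n,q)$ of inequivalent maximum $h$-scattered linear sets of $\PG(r-1,q^n)$. We give explicit upper and lower bounds, and we find the asymptotics of $\log\Lambda_h(r,n,q)$ as $r\to\infty$ (Theorem \ref{th:number}). For instance,
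\[
\Lambda_1(4,n,q)\ge \frac{q^{n^2-5n}}{n\log_pq},
\]
which is not bounded by any polynomial in $q^n$. In suitable fixed dimensions, growth of this kind persists among the linear sets that meet no proper subspace in a maximum $h$-scattered linear set of that subspace (Theorem \ref{th:irreducible}).

Two things are left open. The description of the groups does not cover scattered linear sets of the plane ($h=1$, $r=3$). For fixed $r$ and $n\to\infty$, we determine $\log\Lambda_h(r,n,q)$ only up to a constant factor.

Several ideas are borrowed. We regard $(V,U)$ as a representation of a species and use extensions between two objects with no morphisms between them, as in Ringel \cite{Ringel}. The realisation of algebras as centralisers of a few matrices is classical; see Brenner \cite{Brenner}. Auxiliary extension fields are used for scattered subspaces in \cite{GN,Gia}, and twisting by an element of a larger field is used for Gabidulin codes in \cite{PRS}. Extensions of a different kind are used in \cite{GiaGap} to construct and count quasi-maximum $(n-3)$-scattered subspaces.

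\section{Auxiliary results}\label{sec:aux}

From now on $F=\fqn$ and
\[
e=hn-(h+1)^2 .
\]
Note that $e\ge1$ if and only if $n\ge\max\{5,h+3\}$. Algebras are associative, nonzero and unital.

A \emph{pair} $X=(V,U)$ consists of a finite-dimensional $F$-space $V$ and an $\fq$-subspace $U$. Its \emph{rank} is $\dim_{\fq}U$. A \emph{morphism} from $X$ to $Y=(V',U')$ is an $F$-linear map $g\colon V\to V'$ with $g(U)\subseteq U'$. The morphisms form an $\fq$-space $\Hom(X,Y)$, and $\Hom(X,X)=\cE(U)$. An $F$-subspace $T$ of $V$ gives the \emph{subpair} $(T,U\cap T)$ and the \emph{quotient pair} $(V/T,(U+T)/T)$. We call $X$ \emph{maximum} if
\begin{equation}\label{eq:max}
V=\lambda_0U\oplus\lambda_1U\oplus\cdots\oplus\lambda_hU
\end{equation}
for all $\fq$-independent $\lambda_0,\dots,\lambda_h\in F$. The name is justified by the following criterion; see \cite[Lemma 2.1]{Gia}.

\begin{lemma}\label{le:criterion}
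A pair $(V,U)$ with $r=\dim_FV>0$ is maximum if and only if $U$ is maximum $h$-scattered in $V$. In that case $r\ge h+1$, so the rank is at least $n$.
\end{lemma}
\begin{proof}
All the sums in \eqref{eq:max} are direct if and only if the kernel of the multiplication map $F\otimes_{\fq}U\to V$ contains no nonzero tensor of rank at most $h+1$. Equivalently, any $\fq$-independent set of at most $h+1$ vectors of $U$ is $F$-independent. An $h$-scattered subspace has this property, and if its dimension is $rn/(h+1)$, then \eqref{eq:max} follows.

Conversely, \eqref{eq:max} shows that $U$ spans $V$ and has dimension $rn/(h+1)>r$. Thus $U$ contains $r+1$ vectors which are $\fq$-independent and $F$-dependent. Hence $r\ge h+1$, and $U$ is $h$-scattered by the independence property.
\end{proof}

The basic example is the Gabidulin pair
\[
G=(F^{h+1},\{\bg(x):x\in F\}),\qquad \bg(x)=(x,x^q,\dots,x^{q^h}),
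\]
which is maximum by the Moore determinant criterion.

The \emph{defect} of an $F$-subspace $W$ in a pair $(V,U)$ is
\[
\delta(W)=\frac{n}{h+1}\dim_FW-\dim_{\fq}(U\cap W),
\]
and $W$ is \emph{tight} if $\delta(W)=0$. If $T$ is another $F$-subspace, then $(U\cap W)/(U\cap W\cap T)$ embeds in the intersection of the images of $U$ and $W$ in $V/T$. Therefore
\begin{equation}\label{eq:super}
\delta(W)\ge\delta(W\cap T)+\delta((W+T)/T),
\end{equation}
where the last defect is taken in the quotient pair.

The next lemma extends the direct sum construction of \cite{CMPZ}. Closure properties of this type are familiar from perpendicular categories \cite{GL}.

\begin{lemma}\label{le:abelian}
\begin{itemize}
\item[(a)] In a maximum pair every defect is nonnegative, and a subspace is tight if and only if its subpair is maximum.
\item[(b)] If two among a pair, a subpair and the corresponding quotient pair are maximum, then so is the third.
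\item[(c)] A morphism between maximum pairs has tight kernel and tight image. Sums and intersections of tight subspaces of a maximum pair are tight.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\lambda_0,\dots,\lambda_h\in F$ be $\fq$-independent. Part (a) holds because $W$ contains the direct sum of the spaces $\lambda_j(U\cap W)$.

Condition \eqref{eq:max} says that the map $U^{h+1}\to V$, $(u_j)\mapsto\sum_j\lambda_ju_j$, is bijective. These maps for the subpair, the pair and the quotient pair form a map of short exact sequences, so (b) follows from the snake lemma.

If $g\colon (V,U)\to(V',U')$ is a morphism of maximum pairs, then \eqref{eq:max} gives $\ker g=\bigoplus_j\lambda_j(U\cap\ker g)$ and $g(V)=\bigoplus_j\lambda_jg(U)$. So both are tight. For tight $W$ and $T$, apply this to the morphisms $W\oplus T\to V$ and $W\to V/T$.
\end{proof}

A nonzero maximum pair, and its linear set, are called \emph{irreducible} if $0$ and $V$ are the only tight subspaces. For example, $G$ is irreducible by Lemmas \ref{le:criterion} and \ref{le:abelian}(a). Every maximum pair has a chain of tight subspaces with irreducible successive quotients. A nonzero morphism between irreducible pairs is an isomorphism. Hence, if $(V,U)$ is irreducible, then $\cE(U)$ is a finite field over which $U$ is a vector space, and
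\begin{equation}\label{eq:schur}
\dim_{\fq}\cE(U)\le\dim_{\fq}U .
\end{equation}

Let $X=(V,U)$ and $Y=(V',U')$ be maximum pairs of ranks $d$ and $d'$. Every $\eta\in\Hom_{\fq}(U,V'/U')$ defines the \emph{extension}
\[
Y*_\eta X=\bigl(V'\oplus V,\ \{(v',u)\in V'\oplus U: v'+U'=\eta(u)\}\bigr),
\]
which is maximum by Lemma \ref{le:abelian}(b). By choosing an $F$-complement of $V'$, we see that every pair with subpair $Y$ and quotient $X$ is isomorphic to such an extension. Define
\[
\partial\colon\Hom_F(V,V')\to\Hom_{\fq}(U,V'/U'),\qquad (\partial f)(u)=f(u)+U',
\]
and let $\Ext(X,Y)$ be the cokernel of $\partial$. The kernel of $\partial$ is $\Hom(X,Y)$. Its source and target have $\fq$-dimensions $(h+1)^2dd'/n$ and $hdd'$, so
\begin{equation}\label{eq:euler}
\dim_{\fq}\Ext(X,Y)=\frac{e\,dd'}{n}+\dim_{\fq}\Hom(X,Y).
\end{equation}
An $F$-linear map $(v',v)\mapsto(av'+fv,bv)$ is a morphism from $Y*_\eta X$ to $Y*_\zeta X$ if and only if
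\begin{equation}\label{eq:triangular}
a\in\cE(U'),\qquad b\in\cE(U),\qquad a\eta+\partial f=\zeta b .
\end{equation}
In particular, the isomorphism type of $Y*_\eta X$ depends only on the class of $\eta$ in $\Ext(X,Y)$.

We need a second way of producing maximum pairs.

\begin{lemma}\label{le:twist}
Let $(V,U)$ be a maximum pair and let $\psi\colon U\to V$ be an $\fq$-linear map of rank at most $k$. Let $K=\fq(t)$ be an extension of $\fq$ of degree $s>k(h+1)$. Extend $\psi$ to a $K$-linear map and put
\[
U[t\psi]=\{u+t\psi(u):u\in U\otimes_{\fq}K\}.
\]
Then $(V\otimes_{\fq}K,\,U[t\psi])$, regarded as an $F$-space with an $\fq$-subspace, is a maximum pair.
\end{lemma}
\begin{proof}
Fix $\fq$-independent $\lambda_0,\dots,\lambda_h\in F$. Let $M_0$ and $M_1$ be the square matrices over $\fq$ of the maps $U^{h+1}\to V$ sending $(u_j)$ to $\sum\lambda_ju_j$ and to $\sum\lambda_j\psi(u_j)$. Then $M_0$ is invertible and $M_1$ has rank at most $k(h+1)$. So $\det(M_0+zM_1)\in\fq[z]$ is a nonzero polynomial of degree less than $s$, and it does not vanish at $t$. The invertibility of $M_0+tM_1$ gives \eqref{eq:max} for the new pair.
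\end{proof}

Finally we pass from linear sets to subspaces.

\begin{lemma}\label{le:rigid}
Suppose that $h\ge2$ or $r\ge4$. If $U$ and $U'$ are maximum $h$-scattered subspaces of $F^r$ with $L_U=L_{U'}$, then $U'=\mu U$ for some $\mu\in F^*$.
\end{lemma}
\begin{proof}
For $h\ge2$ this is proved in \cite[Section 4]{CMPZ}. Let $h=1$, so that the common rank is $d\ge2n$. The subspaces $P_\mu=U'\cap\mu U$, for $\mu\in F^*/\fq^*$, cover $U'$. They meet pairwise in $0$ because $U$ is scattered. There are fewer than $q^n$ of them, so some $P_\mu$ has more than $q^{d-n}\ge q^n$ elements. If there were a vector $w\in U'\setminus P_\mu$, then the elements of $w+P_\mu$ would lie in pairwise different subspaces $P_\nu$, and there are too few of these. Hence $U'=P_\mu=\mu U$.
\end{proof}

\section{Equivalence of maximum scattered linear sets and their automorphism groups}\label{sec:groups}

This section is devoted to the following three theorems.

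\begin{theorem}\label{th:groups}
Let $q$ be a prime power, $h\ge1$ and $n\ge\max\{5,h+3\}$. For a group $H$ the following are equivalent.
\begin{itemize}
\item[(a)] $H\cong\Aut(L)\cap\PGL(r,q^n)$ for some $r\ge4$ and some maximum $h$-scattered linear set $L$ of $\PG(r-1,q^n)$.
\item[(b)] $H\cong A^*/\fq^*$ for some finite-dimensional $\fq$-algebra $A$.
\end{itemize}
More precisely, for every $A$ there is a maximum $h$-scattered subspace $U$ of some $F^r$ such that $\cE(U)\cong A$, $\Aut(L_U)\le\PGL(r,q^n)$ and $\Aut(L_U)\cong A^*/\fq^*$.
\end{theorem}

\begin{theorem}\label{th:wild}
Let $n\ge\max\{5,h+3\}$, let $s\ge h+2$ be coprime to $n$, let $N\ge1$ and put $r=2(h+1)sN$. To every triple $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ of matrices in $M_N(\fq)$ one can attach a maximum $h$-scattered subspace $U_\alpha$ of $F^r$ with the following properties.
\begin{itemize}
\item[(a)] $L_{U_\alpha}$ and $L_{U_\beta}$ are equivalent if and only if some $a\in\GL(N,q)$ satisfies $a\alpha_ia^{-1}=\beta_i$ for $i=1,2,3$.
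\item[(b)] $\cE(U_\alpha)$ is isomorphic to the centraliser of $\{\alpha_1,\alpha_2,\alpha_3\}$ in $M_N(\fq)$, and $\Aut(L_{U_\alpha})\le\PGL(r,q^n)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:equiv}
Suppose that $h\ge2$ or $r\ge4$, and let $U,U'$ be maximum $h$-scattered subspaces of $F^r$.
\begin{itemize}
\item[(a)] Every collineation mapping $L_U$ to $L_{U'}$ is induced by an element of $\GamL(r,q^n)$ mapping $U$ to $U'$. Moreover,
\[
\Aut(L_U)\cap\PGL(r,q^n)\cong\cE(U)^*/\fq^* .
\]
\item[(b)] Given bases of $U$ and $U'$, one can compute a basis of $\cE(U)$, and decide whether $L_U$ and $L_{U'}$ are equivalent, in deterministic time polynomial in $r$, $n$ and $\log q$.
\end{itemize}
\end{theorem}

The proofs rest on three lemmas. Until they are finished, assume $n\ge\max\{5,h+3\}$ and fix $s\ge h+2$ coprime to $n$. Put
\[
K=\F_{q^s},\qquad E=\F_{q^{ns}}=F\otimes_{\fq}K,
\]
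and let $t$ be a primitive element of $K$. Let $\sigma$ be the automorphism of $E$ which is trivial on $K$ and acts as $x\mapsto x^q$ on $F$. It generates $\mathrm{Gal}(E/K)$. We write $\Tr$ for the trace from $E$ to $K$, which restricts to the trace from $F$ to $\fq$. We extend $\bg$ by $\bg(x)=(x,x^\sigma,\dots,x^{\sigma^h})$ for $x\in E$, and we put $\bv=(0,\dots,0,1)$. For $\theta\in E$ define
\[
B_\theta=\bigl(E^{h+1},\ \{\bg(x)+\theta\,\Tr(x)\,\bv: x\in E\}\bigr).
\]
Applying Lemma \ref{le:twist} to $G$ with $k=1$, we see that $B_{tc}$ is a maximum pair for every $c\in F$.

For an automorphism $\rho$ of $F$ or of $E$, a \emph{$\rho$-morphism} from $(V,U)$ to $(V',U')$ is a $\rho$-semilinear map $V\to V'$ sending $U$ into $U'$.

\begin{lemma}\label{le:components}
Let $V,V'$ be $E$-spaces with $K$-subspaces $U,U'$, and let $\rho\in\Aut(F)$. Every $\rho$-morphism $g\colon(V,U)\to(V',U')$ is a sum of $\tau$-morphisms, where $\tau$ runs over the $s$ extensions of $\rho$ to $E$.
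\end{lemma}
\begin{proof}
The $\rho$-semilinear maps $V\to V'$ form a $K$-space under multiplication on the left, and $g\mapsto g\circ t$ is a linear operator on it. Applying $\rho$ to the coefficients of the minimal polynomial of $t$ over $\fq$, we get a polynomial which annihilates this operator. Its roots are the $s$ distinct elements $t^\tau\in K$. So $g=\sum_\tau g_\tau$ with $g_\tau\circ t=t^\tau g_\tau$. Since $E=F(t)$, the map $g_\tau$ is $\tau$-semilinear. It is a $K$-linear combination of the maps $g\circ t^i$, so it sends $U$ into $U'$.
\end{proof}

\begin{lemma}\label{le:blocks}
Let $\theta,\theta'\in E^*$ and $\tau\in\Aut(E)$. If there is a nonzero $\tau$-morphism $B_\theta\to B_{\theta'}$, then $\theta'=\theta^\tau$. The $E$-linear morphisms $B_\theta\to B_\theta$ are the multiplications by elements of $K$.
\end{lemma}
\begin{proof}
Since $\tau$ commutes with $\sigma$, applying it to all coordinates maps $B_\theta$ onto $B_{\theta^\tau}$. So it is enough to consider an $E$-linear morphism $g\colon B_\theta\to B_{\theta'}$.

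By a polynomial of degree $k<n$ we mean a map $\sum_{j=0}^ka_j\sigma^j\in\End_K(E)$ with $a_j\in E$ and $a_k\ne0$. We use the standard fact that such a map has $K$-rank at least $n-k$. Let
\[
\cC_\theta=\langle 1,\sigma,\dots,\sigma^{h-1},\ \sigma^h+\theta\Tr\rangle_E\subseteq\End_K(E)
\]
be the span of the coordinate functions of $B_\theta$. Its elements have the form
\begin{equation}\label{eq:codeword}
\sum_{j=0}^hb_j\sigma^j+b_h\theta\Tr .
\end{equation}
The morphism $g$ sends the vector with parameter $x$ to the vector with parameter $\varphi(x)$ for some $\varphi\in\End_K(E)$, and $\cC_{\theta'}\circ\varphi\subseteq\cC_\theta$. In particular,
\[
\varphi=\sum_{j=0}^ha_j\sigma^j+a_h\theta\Tr
\]
for some $a_j\in E$. We proceed in three steps.

\medskip
\noindent\textbf{Step 1:} $a_h=0$. Put $\epsilon=1$ if $h=1$, and $\epsilon=0$ otherwise. Then $\sigma+\epsilon\theta'\Tr\in\cC_{\theta'}$, so $(\sigma+\epsilon\theta'\Tr)\circ\varphi$ has the form \eqref{eq:codeword}. This means that
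\[
\sum_{j=0}^ha_j^\sigma\sigma^{j+1}-\sum_{j=0}^hb_j\sigma^j=\bigl(b_h\theta-(a_h\theta)^\sigma\bigr)\Tr-\epsilon\theta'\,\Tr\circ\varphi .
\]
The right-hand side has rank at most $1+\epsilon$, which is less than $n-h-1$ by the assumption on $n$. Hence all coefficients on the left vanish, and $a_h=0$.

\medskip
\noindent\textbf{Step 2:} $\varphi$ is multiplication by $a=a_0$. The space $\cC_\theta$ contains no polynomial of degree exactly $h$. Indeed, if such a polynomial $P$ were equal to \eqref{eq:codeword}, then $P-\sum b_j\sigma^j=b_h\theta\Tr$ would have rank at most $1$. Both sides would then vanish, so $b_h=0$ and $P$ would have degree less than $h$. Now if $\varphi$ had degree $k$ with $1\le k\le h-1$, then $\sigma^{h-k}\circ\varphi$ would be a polynomial of degree $h$ in $\cC_\theta$.

\medskip
\noindent\textbf{Step 3:} $a\in K$, and $a=0$ unless $\theta=\theta'$. Writing $(\sigma^h+\theta'\Tr)\circ\varphi$ in the form \eqref{eq:codeword}, we get
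\[
a^{\sigma^h}\sigma^h-\sum_{j=0}^hb_j\sigma^j=b_h\theta\Tr-\theta'\,\Tr\circ\varphi .
\]
The right-hand side has rank at most $2<n-h$, so both sides vanish. Thus $\theta'\Tr(ax)=a^{\sigma^h}\theta\Tr(x)$ for all $x\in E$. If $a\ne0$, then the functionals $\Tr(ax)$ and $\Tr(x)$ have the same kernel. This gives $a\in K$, and then $\theta'=\theta$.

\medskip
The argument of Step 2 also shows that \eqref{eq:codeword} vanishes only when all $b_j$ do. So the vectors $\bg(x)+\theta\Tr(x)\bv$ span $E^{h+1}$, and $g$ is determined by $\varphi$. Therefore $g$ is multiplication by $a$. Conversely, every element of $K$ is an endomorphism of $B_\theta$.
\end{proof}

Let $c$ be a primitive element of $F$, and put $B=B_{tc}$ and $B'=B_t$.

\begin{lemma}\label{le:bricks}
\begin{itemize}
\item[(a)] Let $\rho\in\Aut(F)$. All $\rho$-morphisms $B\to B'$ and $B'\to B$ are zero. If $\rho\neq1$, then all $\rho$-morphisms $B\to B$ are zero.
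\item[(b)] $\Hom(B,B)=K$ and $\Hom(B',B')=K$.
\item[(c)] As $K$-bimodules, $\Ext(B',B)\cong\End_{\fq}(K)^{en}$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $t\in K$ and $tc\notin K$, no automorphism of $E$ maps one of these elements to the other. Suppose that $\tau\in\Aut(E)$ fixes $tc$. Then $c^\tau/c=t/t^\tau$ lies in $F\cap K=\fq$, so $\tau$ fixes $c^{q-1}$ and $t^{q-1}$. These elements have orders greater than $q^{n/2}$ and $q^{s/2}$, so they lie in no proper subfield of $F$ and of $K$, respectively. Hence $\tau=1$. Likewise, an automorphism of $E$ fixing $t$ and every element of $F$ is trivial. Now (a) and (b) follow from Lemmas \ref{le:components} and \ref{le:blocks}.

For (c), consider the map $\partial$ for $X=B'$ and $Y=B$. It is a homomorphism of $K$-bimodules, where $K$ acts by composition on either side, and it is injective by (a). Its source is
\[
\End_F(F^{h+1}\otimes_{\fq}K)=\End_F(F^{h+1})\otimes_{\fq}\End_{\fq}(K)\cong\End_{\fq}(K)^{(h+1)^2n}.
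\]
Its target is isomorphic to $\Hom_{\fq}(K^n,K^{hn})\cong\End_{\fq}(K)^{hn^2}$. These bimodules are modules over the semisimple algebra $K\otimes_{\fq}K$. Comparing the multiplicities of the simple modules shows that the cokernel is a direct sum of $hn^2-(h+1)^2n=en$ copies of $\End_{\fq}(K)$.
\end{proof}

We now prove the three theorems, starting from the last one.

\begin{proof}[Proof of Theorem \ref{th:equiv}]
If $g\in\GamL(r,q^n)$ satisfies $L_{g(U)}=L_{U'}$, then $U'=\mu g(U)$ for some $\mu\in F^*$ by Lemma \ref{le:rigid}. The map $\mu g$ induces the same collineation as $g$. In particular, $\cE(U)^*$ maps onto $\Aut(L_U)\cap\PGL(r,q^n)$. The kernel consists of the scalars preserving $U$, and these lie in $\fq$ by \eqref{eq:max}. This proves (a).

The algebra $\cE(U)$ is the kernel of the linear map $\partial$, so it is found by linear algebra. Fix a generator $\xi$ of $F$ over $\fq$. Equip the $\fq$-space $U\oplus V$, where $V=F^r$, with the three operators
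\[
(u,v)\mapsto(u,0),\qquad (u,v)\mapsto(0,u),\qquad (u,v)\mapsto(0,\xi v).
\]
Two pairs are isomorphic if and only if the corresponding triples of operators are simultaneously similar. Simultaneous similarity of tuples of matrices over a finite field can be decided in deterministic polynomial time \cite{BrL,CIK}. By (a), it suffices to run this test on $U'$ and each of the $n\log_pq$ subspaces $U^\rho$ with $\rho\in\Aut(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wild}]
Let $X$ and $Y$ be the direct sums of $N$ copies of $B'$ and of $B$, respectively. By Lemma \ref{le:bricks}, both have endomorphism algebra $M_N(K)$. The space $\Ext(X,Y)$ consists of the $N\times N$ matrices with entries in $\Ext(B',B)$. Hence there is an isomorphism
\[
\Ext(X,Y)\cong\End_{\fq}(K^N)^{en}
\]
under which the two endomorphism algebras act by composition on the left and on the right in each coordinate. Note that $en\ge5$.

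Let $\Phi\in\End_{\fq}(K^N)$ raise every coordinate to the $q$-th power. Choose a representative $\eta_\alpha$ of the class
\[
(1,\ \Phi,\ \alpha_1,\ \alpha_2,\ \alpha_3,\ 0,\dots,0),
\]
and define $(F^r,U_\alpha)=Y*_{\eta_\alpha}X$. This is a maximum pair with $r=2(h+1)sN$.

Let $\rho\in\Aut(F)$ and let $g$ be a $\rho$-morphism from $Y*_{\eta_\alpha}X$ to $Y*_{\eta_\beta}X$. The $\rho$-morphism which $g$ induces from the subpair $Y$ to the quotient $X$ is zero by Lemma \ref{le:bricks}(a). So $g$ maps $Y$ into $Y$. If $g$ is bijective, this restriction is nonzero, and the same lemma gives $\rho=1$. By Theorem \ref{th:equiv}(a), every collineation from $L_{U_\alpha}$ to $L_{U_\beta}$ is therefore induced by an $F$-linear isomorphism of pairs.

Now let $g$ be any $F$-linear morphism. By the above it has the form $(v',v)\mapsto(av'+fv,bv)$. By \eqref{eq:triangular}, $a$ and $b$ lie in $M_N(K)$, and $a\eta_\alpha$ and $\eta_\beta b$ have the same class in $\Ext(X,Y)$. In coordinates,
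\[
a=b,\qquad a\Phi=\Phi b,\qquad a\alpha_i=\beta_ib\quad(i=1,2,3).
\]
The first two equations say that $a=b\in M_N(\fq)$. Conversely, if $a=b\in M_N(\fq)$ satisfies the last three equations, then \eqref{eq:triangular} has a solution $f$. This solution is unique, since $\ker\partial=\Hom(X,Y)=0$.

Thus $g\mapsto a$ is a linear bijection from the space of morphisms onto
\[
\{a\in M_N(\fq):a\alpha_i=\beta_ia\text{ for }i=1,2,3\}.
\]
It respects composition, and $g$ is invertible if and only if $a$ is. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:groups}]
By Theorem \ref{th:equiv}, (a) implies (b). Conversely, let $a_1,\dots,a_k$ generate the algebra $A$, where $k\geq1$, and let $J\in M_k(\fq)$ be the nilpotent Jordan block. On $A^k=A\otimes\fq^k$ consider the operators
\[
\alpha_1=1\otimes J,\qquad\alpha_2=1\otimes J^{\mathsf T},\qquad \alpha_3(x_1,\dots,x_k)=(x_1a_1,\dots,x_ka_k).
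\]
The matrices $J$ and $J^{\mathsf T}$ generate $M_k(\fq)$. So the operators commuting with $\alpha_1$ and $\alpha_2$ are those of the form $\varphi\otimes1$ with $\varphi\in\End_{\fq}(A)$. Such an operator commutes with $\alpha_3$ if and only if $\varphi$ commutes with all right multiplications, that is, $\varphi$ is a left multiplication. Hence the centraliser of $\alpha$ is isomorphic to $A$. By Theorems \ref{th:wild}(b) and \ref{th:equiv}(a), $U_\alpha$ has the required properties.
\end{proof}

Taking $A=\fq$ and $N=1$, we obtain maximum $h$-scattered linear sets with trivial automorphism group. For $h=1$ and $n\ge5$ not divisible by $3$, such sets exist in $\PG(11,q^n)$. In the other direction, Theorem \ref{th:equiv}(a) and the Wedderburn structure theorem show that, for $h\ge2$ or $r\ge4$, every nonabelian composition factor of $\Aut(L_U)$ is of the form $\mathrm{PSL}(k,q^j)$.

The MRD code of $U$ is $\cC_U=\{\ell|_U:\ell\in\Hom_F(V,F)\}$. Its right idealiser is the algebra $\{\varphi\in\End_{\fq}(U):\cC_U\circ\varphi\subseteq\cC_U\}$. For square MRD codes of minimum distance greater than one, the idealisers are fields \cite{LTZ}. For longer codes there is no restriction at all.

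\begin{corollary}
If $n\ge\max\{5,h+3\}$, then every finite-dimensional $\fq$-algebra is isomorphic to the right idealiser of an $\fqn$-linear MRD code of minimum distance $n-h$.
\end{corollary}
\begin{proof}
Since $U$ spans $V$, restriction identifies the dual space of $V$ with $\cC_U$. An element $\varphi$ of the right idealiser acts $F$-linearly on this dual space, and the transpose of this action is the unique element of $\cE(U)$ which restricts to $\varphi$. Conversely, every element of $\cE(U)$ restricts to an element of the idealiser. So the idealiser is isomorphic to $\cE(U)$, and Theorem \ref{th:groups} applies.
\end{proof}

\begin{remark}\label{re:sharp}
The bound on $n$ is sharp: if $h+2\le n<\max\{5,h+3\}$, then $\cE(U)\ne\fq$ for every maximum $h$-scattered $U$, so $\Aut(L_U)$ contains a nontrivial projectivity. For $n=h+2$ we have $e=-1$, and \eqref{eq:euler} gives $\dim\cE(U)\ge d^2/n\ge n$.

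The only other case is $h=1$, $n=4$. Here $V=U\otimes\F_{q^2}$; let $\iota$ be the corresponding conjugation, whose fixed space is $U$. Take $\lambda\in F\setminus\F_{q^2}$, with $\lambda^2=a\lambda+b$ and $a,b\in\F_{q^2}$, and put $\mu=\iota\lambda\iota$. The $\F_{q^2}$-linear operator $z=\lambda\mu+\mu\lambda-a\mu-a^q\lambda$ commutes with $\lambda$ and $\iota$, so $z\in\cE(U)$.

Suppose that $\cE(U)=\fq$. Then $z$ is a scalar, so the $\F_{q^2}$-span $R$ of $1,\lambda,\mu,\lambda\mu$ is an algebra. We have $R=R_0\otimes\F_{q^2}$, where $R_0$ is the centraliser of $\iota$ in $R$, and $2\le\dim_{\fq}R_0\le4$. The algebra $R_0$ is not commutative, since otherwise it would lie in $\cE(U)$. By Wedderburn's theorem on finite division rings, some nonzero element of $R_0$ kills a nonzero $u\in U$. Then $\dim_{\F_{q^2}}Ru=\dim_{\fq}R_0u\le3$. As $Ru$ is an $F$-space, it equals $Fu$, and so $\dim_{\fq}(U\cap Fu)\geq2$. This contradicts the fact that $U$ is scattered.
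\end{remark}

\section{The number of inequivalent maximum scattered linear sets}\label{sec:number}

Throughout this section $n\ge\max\{5,h+3\}$, so that $e=hn-(h+1)^2\ge1$.

For $m\ge2$, let $\eta=(\eta_{ij})_{1\le i<j\le m}$ be a family of $\fq$-linear maps $F\to\{0\}\times F^h$. Define
\[
U^\eta=\Bigl\{\Bigl(\bg(x_i)+\sum_{j>i}\eta_{ij}(x_j)\Bigr)_{1\le i\le m}: x_1,\dots,x_m\in F\Bigr\}\subseteq(F^{h+1})^m .
\]
The parameter $x_i$ is the first coordinate of the $i$-th block. Hence the $q^{hn^2\binom m2}$ families $\eta$ give distinct subspaces. Let $V_j$ be the sum of the first $j$ blocks. All successive quotients of the chain $0=V_0\subset\dots\subset V_m$ are equal to $G$, so every $U^\eta$ is maximum $h$-scattered by Lemma \ref{le:abelian}(b). If we identify $\{0\}\times F^h$ with $F^{h+1}/\bg(F)$ and $x$ with $\bg(x)$, then the pair induced on $V_{j+1}/V_{j-1}$ is $G*_{\eta_{j,j+1}}G$.

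The next lemma allows us to recover such a chain from the pair.

\begin{lemma}\label{le:flag}
Let $0=V_0\subset\dots\subset V_m=V$ be tight subspaces of a maximum pair. For an $F$-subspace $W$, let $W_j$ be the image of $W\cap V_j$ in $V_j/V_{j-1}$.
\begin{itemize}
\item[(a)] $\delta(W_j)\le\delta(W)$ for every $j$.
\item[(b)] Suppose that every $W_j$ is either $0$ or $V_j/V_{j-1}$, and that $W$ is not a member of the chain. Then, for some $j$, the image of $W\cap V_{j+1}$ in $V_{j+1}/V_{j-1}$ is a complement of $V_j/V_{j-1}$ of defect at most $\delta(W)$.
\end{itemize}
\end{lemma}
\begin{proof}
All pairs induced on the spaces $V_j/V_i$ are maximum, so their defects are nonnegative. By \eqref{eq:super}, the image of $W\cap V_j$ in $V_j/V_i$ therefore has defect at most $\delta(W)$. This proves (a) and the bound in (b).

If the indices with $W_j\neq0$ formed an initial segment, then $W$ would be a member of the chain. So there is a $j$ with $W_j=0$ and $W_{j+1}=V_{j+1}/V_j$, and this $j$ is as required.
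\end{proof}

\begin{theorem}\label{th:number}
Let $n\ge\max\{5,h+3\}$, let $r\geq h+1$ with $(h+1)\mid rn$, and put $m=r/(h+1)$.
\begin{itemize}
\item[(a)] We have $\Lambda_h(r,n,q)\le 4^r\,q^{\,n(em^2+m)}$.
\item[(b)] If $m\ge2$ is an integer, then
\[
\Lambda_h(r,n,q)\ge\frac{q^{\,n\left(e\binom m2-m\right)}}{n\log_pq}.
\]
\item[(c)] For fixed $q$, $n$ and $h$, as $r\to\infty$,
\[
\log_q\Lambda_h(r,n,q)=\frac{n\bigl(hn-(h+1)^2\bigr)}{(h+1)^2}\,r^2+O(r).
\]
\end{itemize}
\end{theorem}
\begin{proof}
(a) It is enough to bound the number of isomorphism classes of maximum pairs of rank $d=mn$.

First consider irreducible pairs of $F$-dimension $r_i$ and rank $d_i=r_in/(h+1)$. The space $F^{r_i}$ has fewer than $3.5\,q^{hd_i^2}$ subspaces of $\fq$-dimension $d_i$. Since $q^n\ge32$, we have $|\GL(r_i,q^n)|>0.9\,q^{nr_i^2}$. By \eqref{eq:schur}, the stabiliser of an irreducible pair has order less than $q^{d_i}$. So there are fewer than $4q^{ed_i^2/n+d_i}$ classes of such pairs.

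An arbitrary maximum pair has a chain of tight subspaces with irreducible successive quotients $X_1,\dots,X_k$, of ranks $d_1,\dots,d_k\ge n$. Let $Y_{j}$ be its $j$-th subpair. By \eqref{eq:schur},
\[
\dim\Hom(X_j,Y_{j-1})\le\sum_{i<j}\dim\Hom(X_j,X_i)\le\sum_{i<j}d_i\le\sum_{i<j}\frac{d_id_j}{n}.
\]
Hence \eqref{eq:euler} gives $\dim\Ext(X_j,Y_{j-1})\le\frac{e+1}{n}\sum_{i<j}d_id_j$. The pair $Y_j$ is determined by $Y_{j-1}$, $X_j$ and an element of this space. So the number of classes with given $d_1,\dots,d_k$ is at most $4^kq^{w}$, where
\[
w=d+\frac en\sum_id_i^2+\frac{e+1}{n}\sum_{i<j}d_id_j\le d+\frac{ed^2}{n}=n(em^2+m).
\]
Here we used $e+1\le2e$. Finally, $k\le r/2$ and there are fewer than $2^r$ compositions of $r$.

\medskip
(b) By \eqref{eq:schur} and the presence of the maps $\mathrm{diag}(a,a^q,\dots,a^{q^h})$, the algebra $\Hom(G,G)$ is a field of order $q^n$. So $\dim\Ext(G,G)=(e+1)n$. Call $\eta$ \emph{good} if every $\eta_{j,j+1}$ has nonzero class in $\Ext(G,G)$. The number of good families is at least $(1-q^{-n})^mq^{hn^2\binom m2}$.

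Let $\eta$ be good. We claim that the $V_j$ are the only tight subspaces for $U^\eta$. Since $G$ is irreducible, Lemma \ref{le:flag} shows that any other tight subspace gives a tight complement of the subpair $G$ in some $G*_{\eta_{j,j+1}}G$. This complement is $\{(fv,v):v\in F^{h+1}\}$ for an $F$-linear map $f$. Its tightness means that $\eta_{j,j+1}=\partial f$, which is excluded.

Consequently, an $F$-linear isomorphism between two such pairs fixes every $V_j$ and induces automorphisms of the quotients $G$. The block triangular matrices with this property form a group of order $(q^n-1)^mq^{(h+1)^2n\binom m2}$. The good families therefore represent at least $q^{en\binom m2-mn}$ orbits of $\GL(r,q^n)$. An orbit of $\GamL(r,q^n)$ contains at most $n\log_pq$ of these, and (b) follows from Theorem \ref{th:equiv}(a).

\medskip
(c) The upper bound is (a). By \cite[Theorem 1.1]{GN}, a maximum $h$-scattered subspace $U_0$ of $F^r$ exists whenever $(h+1)\mid rn$ and $r$ is large in terms of $n$ and $h$. (If $m$ is an integer, one can take any $U^\eta$.) Fix an $\fq$-complement $C$ of $U_0$. The graphs of the maps $\psi\in\Hom_{\fq}(U_0,C)$ are distinct subspaces, and they depend on $M=hd^2$ coordinates in $\fq$, where $d=mn$.

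Condition \eqref{eq:max} depends only on the $\fq$-span of $\lambda_0,\dots,\lambda_h$. For each such span, it holds for the graph of $\psi$ if and only if a certain determinant of degree at most $rn$ in the coordinates of $\psi$ is nonzero. The product $P$ of these determinants has degree $D=O(r)$, and $P(0)\ne0$. A polynomial of degree $D$ which is not the zero function on $\fq^M$ is nonzero at no fewer than $q^{M-D}$ points; this is a weak form of the minimum distance bound for generalised Reed--Muller codes \cite{KLP}. Hence $F^r$ has at least $q^{hd^2-O(r)}$ maximum $h$-scattered subspaces.

Now divide by $|\GamL(r,q^n)|\le q^{nr^2}n\log_pq$ and use Theorem \ref{th:equiv}(a). Since $hd^2-nr^2=enm^2$, the lower bound follows.
\end{proof}

\begin{remark}
Let $h=1$, let $r\ge5$ be odd and let $n$ be even. Take $(r-3)/2$ copies of $G$ and one maximum scattered subspace of $F^3$, which exists by \cite{BGMP,CMPZ17}. Iterated extensions of these pairs give $q^{(r-3)(r+1)n^2/8}$ distinct maximum scattered subspaces of $F^r$, and each orbit of $\GamL(r,q^n)$ has size $q^{O(n)}$ for fixed $r$. Together with Theorem \ref{th:number}, this shows that
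\[
\log_q\Lambda_1(r,n,q)=\Theta(n^2)
\]
for every fixed $r\ge4$, uniformly in $q$, as $n\to\infty$ with $rn$ even.
\end{remark}

The linear sets counted in Theorem \ref{th:number}(b) are not direct sums, but they are reducible. We conclude by showing that irreducible ones are also very numerous.

\begin{theorem}\label{th:irreducible}
Fix $h\ge1$, $m\ge3$ and $s\ge2h+3$, and put $r=(h+1)ms$. As $n\to\infty$ through integers coprime to $s$, the space $\PG(r-1,q^n)$ contains at least
\[
q^{\,h\binom m2n^2-O(n)}
\]
inequivalent irreducible maximum $h$-scattered linear sets. The estimate is uniform in $q$.
\end{theorem}
\begin{proof}
We use $K$, $E$, $t$, $\bv$ and $B_\theta$ as in Section \ref{sec:groups}, and we assume $n>4(h+1)$. Define maps $\psi_1,\psi_2$ of rank one on $U^\eta$ as follows. On the vector with parameters $x_1,\dots,x_m$, the value of $\psi_1$ is $\Tr(x_2)\bv$ placed in the second block, and the value of $\psi_2$ is $\Tr(x_1)\bv$ placed in the last block. By Lemma \ref{le:twist},
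\[
U'=U^\eta[t\psi_1]\qquad\text{and}\qquad U''=U^\eta[t(\psi_1+\psi_2)]
\]
are maximum $h$-scattered in $V=(E^{h+1})^m\cong F^r$. Denote their defects by $\delta'$ and $\delta''$, and let $V_j$ now be the sum of the first $j$ blocks of $V$. The spaces $U'$ and $U''$ have a $K$-hyperplane in common, so $|\delta'-\delta''|\le s$.

For $U'$, the $V_j$ are tight. The second of the successive quotients is $B_t$, and the others are $B_0$. For $0<j<m$, the space $U''\cap V_j$ is given by $x_{j+1}=\dots=x_m=0$ and $\Tr(x_1)=0$. Hence $\delta''(V_j)=s$ for $0<j<m$, and $U''$ induces the pair $B_t$ on $V_2/V_1$.

\medskip
\noindent\textbf{Claim.} For all but a proportion $q^{O(n)-hn^2}$ of the families $\eta$, the only $E$-subspaces $W$ with $\delta''(W)\le s$ are $V_0,\dots,V_m$.
\medskip

Let $W$ be another such subspace, so that $\delta'(W)\le2s$. By the Moore determinant criterion, an $E$-subspace of $E^{h+1}$ of dimension $i$, with $1\le i\le h$, meets $\bg(E)$ in $K$-dimension at most $i$. So its defect in $B_0$ or in $B_t$ is at least
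\[
s\Bigl(\frac{ni}{h+1}-i-1\Bigr)>2s .
\]
Lemma \ref{le:flag}, applied to $U'$, now gives an index $j$ and a complement of $V_j/V_{j-1}$ in $V_{j+1}/V_{j-1}$ of defect at most $2s$. This complement is the graph of an $E$-linear map $f\colon E^{h+1}\to E^{h+1}$. With respect to $U^\eta\otimes K$ its defect is at most $3s$. This means that the $K$-linear map
\[
E\to E^{h+1}/\bg(E),\qquad x\mapsto\eta_{j,j+1}(x)-f(\bg(x))+\bg(E),
\]
has rank at most $3$, where $\eta_{j,j+1}$ is extended $K$-linearly. There are $q^{sn(h+1)^2}$ choices for $f$, and at most $q^{3sn(h+1)}$ such maps of rank at most $3$. So $\eta_{j,j+1}$ lies in a set of $q^{O(n)}$ maps, out of $q^{hn^2}$. This proves the claim.

\medskip
Let $\eta$ be as in the claim. We show that $X=(V,U'')$ is irreducible. Its only tight $E$-subspaces are $0$ and $V$. Let $g\neq0$ be a $\tau$-morphism $X\to X$ with $\tau\in\mathrm{Gal}(E/F)$. Its kernel is a tight $E$-subspace, so $g$ is bijective. It then preserves $\delta''$, so it fixes every $V_j$ and induces a nonzero $\tau$-morphism $B_t\to B_t$. By Lemma \ref{le:blocks} we get $t^\tau=t$, that is, $\tau=1$. Lemma \ref{le:components} now shows that all elements of $\cE(U'')$ are $E$-linear, and we have just seen that the nonzero ones are invertible.

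Let $T$ be a minimal nonzero tight $F$-subspace of $X$. The subspaces $\kappa T$, for $\kappa\in K^*$, are also minimal nonzero tight subspaces. Their sum is a tight $E$-subspace, so it is $V$. By minimality and Lemma \ref{le:abelian}(c), each $\kappa T$ is either contained in a given tight subspace or meets it in $0$. Hence $V$ is the direct sum of some of the $\kappa T$. Comparing dimensions, $U''$ is the direct sum of its intersections with these summands. The projection onto a summand is thus a nonzero element of $\cE(U'')$, so it is invertible. Therefore $T=V$, and $X$ is irreducible.

Distinct families $\eta$ give distinct subspaces $U''$, and $|\GamL(r,q^n)|=q^{O(n)}$. The result now follows from Theorem \ref{th:equiv}(a).
\end{proof}

\end{document}
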